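\documentclass[twocolumn,pre,aps]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Stochastic Representation of Deterministic Interactions \\
by Genuine Bounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The commutative sources of the stochastic representation, defined for
non-Gaussian thermostats by a formal characteristic functional, are
constructed as genuine complex random processes. Every thermostat with
bounded coupling is shown to have a positive probability law of sources
which needs no weights, is the same for all systems, and gives surely
bounded total variation on finite intervals. Stationary sources, bounded
uniformly in time, are obtained for uniformly relaxing thermostats and
for an ideal Fermi gas at any temperature. In the worst case the least
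possible strength per time step is of order $\sqrt{n/\ln n}$ over $n$
steps, and an equilibrium thermostat is found which has no stationary
sources.
\end{abstract}

\maketitle

\section{Introduction}

When a dynamical system (DS) is coupled to a large environment, or
thermostat, one would like to remove the thermostat from the equations
and put noise in its place. The two classical ways of doing so have
opposite defects. A real random potential \cite{kubo} has an ordinary
probability law, but it contains no reaction of the thermostat and
cannot bring DS to a finite temperature. The influence functional
\cite{fv} is exact, but it is a complex weight and not a probability.

Kuzovlev \cite{kuz} showed that any bilinear interaction, quantum or
classical, is equivalent to a time-local equation for DS with commuting
sources. He expressed their characteristic functional through the
response of the thermostat. The averaging in this representation is,
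however, a formal operation. Some of the sources are ``ghost'' fields
whose own moments all vanish, and no probability law is given for them.

For Gaussian thermostats complex Gaussian noise supplies such a law
\cite{sg} (see \cite{rev} for a recent review). Outside this class less
is known. Real sources exist only under special conditions \cite{sc}.
The measure on pairs of paths built in \cite{lon} for finite thermostats
is complex. Exact decoupling schemes \cite{shao,breuer} use genuine
noise, but multiply each sample by a complex weight. The works closest
to the present one \cite{shao,lac,hc} remove the weight by adding a
stochastic mean field to white noise. We shall see that the sources so
obtained have a wrong mean value already when the thermostat is a single
spin. In \cite{hc} the direct sampling of non-Gaussian sources was noted
as a difficult task and replaced by deterministic equations.

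Here the sources are constructed as ordinary random processes, without
weights, for every thermostat with bounded coupling
(Sec.~\ref{s:gen}). They are sequences of complex kicks with bounded
total strength. The main tool is an explicit formula which turns a
polynomial without zeros in the polydisc into the moments of random
phases. We then find the optimal order of the strength for general
Hamiltonian thermostats (Sec.~\ref{s:ham}). For relaxing thermostats
(Sec.~\ref{s:rel}) and for a particle in an ideal Fermi gas
(Sec.~\ref{s:fermi}) we obtain stationary sources whose strength is
bounded for all time, at any coupling.

\section{Genuine sources for two-side interaction}\label{s:gen}

\subsection{Formulation of the problem}

As in \cite{kuz}, let the joint evolution operator be
\begin{equation}
L(t)=L_d(t)+L_b+\sum_{\nu=1}^{Q}\Lambda^d_\nu\Lambda^b_\nu ,
\end{equation}
and let $\rho(0)=\rho_{d0}\otimes\rho_{b0}$. The states of the
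thermostat lie in a Banach space, for instance that of trace-class
operators or of integrable distributions. We assume that
$|\Tr_b\sigma|\le\|\sigma\|$, that $\|\rho_{b0}\|=\Tr_b\rho_{b0}=1$, and
that $e^{tL_b}$ is a strongly continuous contraction semigroup
preserving $\Tr_b$. The free propagator $U(t,s)$ of DS is strongly
continuous and locally bounded. It may contain the test functions which
generate multi-time correlators of DS. The couplings are bounded,
\begin{equation}
\|\Lambda^b_\nu\|\le\gamma ,\qquad \|\Lambda^d_\nu\|\le\lambda ,
\end{equation}
while the dimensions and the operators $L_b$, $L_d$ are unrestricted.

Call $p=(t,\nu)$ a \emph{mark} and write $\int dp=\sum_\nu\int dt$. For
a set $A=\{p_1,\dots,p_k\}$ with $0\le t_1<\dots<t_k$ put
\begin{equation}
m(A)=\Tr_b\,\Lambda^b_{\nu_k}e^{(t_k-t_{k-1})L_b}\cdots
\Lambda^b_{\nu_1}e^{t_1L_b}\rho_{b0},                 \label{m}
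\end{equation}
and $m(\emptyset)=1$. Clearly $|m(A)|\le\gamma^k$. The stochastic
representation consists of the equation
\begin{equation}
\frac{d\rho_d}{dt}=\Big[L_d(t)+\sum_\nu\alpha_\nu(t)\Lambda^d_\nu\Big]
\rho_d                                                \label{se}
\end{equation}
and the prescription
\begin{equation}
\av{e^{\alpha(f)}}=\sum_{k\ge0}\frac1{k!}\int m(p_1,\dots,p_k)
\prod_{i=1}^k f(p_i)\,dp_i ,                          \label{cf}
\end{equation}
where $\alpha(f)=\int\alpha(p)f(p)\,dp$. The right-hand side is the
expansion of the characteristic functional of \cite{kuz}.

By a \emph{realization} we mean complex random variables $\alpha(f)$ on
an ordinary probability space, linear in the bounded test function $f$
of bounded support, whose products are integrable and satisfy
\begin{equation}
\av{\prod_{i=1}^k\alpha(f_i)}=\int m(p_1,\dots,p_k)
\prod_{i=1}^k f_i(p_i)\,dp_i .                        \label{mom}
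\end{equation}
From now on angle brackets denote true expectations. The definition
admits white noise, but our realizations will be sums of kicks,
$\alpha=\sum_i c_i\delta_{p_i}$. At a kick, Eq.~(\ref{se}) means
$\rho_d\to\exp(c_i\Lambda^d_{\nu_i})\rho_d$, as for a very short pulse.
The \emph{strength} of $\alpha$ in a time interval is its total
variation $\sum|c_i|$ there. If the strength is surely bounded on finite
intervals, (\ref{mom}) follows from (\ref{cf}) by differentiation.

\subsection{Random phases from the absence of zeros}\label{s:lem}

Consider a polynomial of degree at most one in each variable,
\[
P(z)=\sum_{S\subset\{1,\dots,n\}}P_S\prod_{j\in S}z_j ,\qquad
P_\emptyset=1,
\]
and suppose that it has no zeros in the closed polydisc $|z_j|\le1$. Let
$\zeta_1,\dots,\zeta_n$ be independent and uniform on the unit circle.
Define $\beta_j$, a function of $\zeta_1,\dots,\zeta_{j-1}$, by
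\begin{equation}
\frac{P(\zeta_1,\dots,\zeta_{j-1},z,0,\dots,0)}
{P(\zeta_1,\dots,\zeta_{j-1},0,0,\dots,0)}=1+\beta_jz .  \label{beta}
\end{equation}
The absence of zeros gives $|\beta_j|<1$. Therefore
\begin{equation}
\omega_j=\frac{\beta_j+\bar\zeta_j}{1+\bar\beta_j\bar\zeta_j}
\label{omega}
\end{equation}
lies on the unit circle.

To find the moments of these phases, put
\[
F_j=\frac{P(\zeta_1,\dots,\zeta_j,z_{j+1},\dots,z_n)}
{P(\zeta_1,\dots,\zeta_j,0,\dots,0)},
\]
so that $F_0=P$ and $F_n=1$. Write $F_{j-1}=X+z_jY$, where $X$ and $Y$
contain neither $z_j$ nor $\zeta_j$. Then
\[
F_j=\frac{X+\zeta_jY}{1+\beta_j\zeta_j},\qquad
\omega_jF_j=\frac{Y+\bar\zeta_jX}{1+\bar\beta_j\bar\zeta_j}.
\]
The first expression is holomorphic in $\zeta_j$ on the closed disc, and
the second is holomorphic in $\bar\zeta_j$. Their averages over
$\zeta_j$ are thus $X$ and $Y$. Hence $(1+z_j\omega_j)F_j$ averages to
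$F_{j-1}$. Averaging successively over $\zeta_n,\dots,\zeta_1$ gives
$\av{\prod_j(1+z_j\omega_j)}=P(z)$, that is,
\begin{equation}
\Big\langle\prod_{j\in S}\omega_j\Big\rangle=P_S
\quad\text{for all }S .                               \label{lem}
\end{equation}

The rule (\ref{beta}), (\ref{omega}) never looks ahead. It therefore
applies also to infinitely many variables, provided that each truncation
to the first $n$ of them has no zeros. The mere existence of phases
obeying (\ref{lem}) can be deduced, by the Hahn--Banach theorem, from
Hinkkanen's theorem on Schur products of such polynomials \cite{hink}, a
relative of the Asano contraction \cite{asano}. We do not need that
theorem.

\subsection{Random kicks}\label{s:kick}

Divide time into consecutive cells of lengths $\tau_j$, and fix numbers
$K_j>0$. A \emph{pattern} is a choice, in every cell $j$, of a nonempty
set $A_j$ of $k_j$ marks with distinct times. Write
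$A_S=\bigcup_{j\in S}A_j$. We shall use the following condition.

\smallskip
(P) For every pattern there are random variables $\omega_j$ with
$|\omega_j|\le1$ such that, for all finite $S$,
\begin{equation}
\Big\langle\prod_{j\in S}\omega_j\Big\rangle
=m(A_S)\prod_{j\in S}K_j^{-k_j}.                      \label{P}
\end{equation}

By (\ref{lem}), it follows from a condition of Lee--Yang type.

\smallskip
(Z) For every pattern and every $n$ the polynomial
\begin{equation}
P(z)=\sum_{S\subset\{1,\dots,n\}}m(A_S)\prod_{j\in S}z_jK_j^{-k_j}
\label{Z}
\end{equation}
has no zeros in the closed unit polydisc.
\smallskip

Under (Z) the law of $\omega$ depends measurably on the pattern, by its
construction. Under (P) it can be chosen so. Indeed, the map from laws
on the product of discs to the moments (\ref{P}) is a continuous map of
compact metrizable spaces. Such a map has a Borel right inverse on its
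image \cite{parth}.

Assume (P), and introduce
\begin{equation}
\kappa=3e^{1/3},\quad q_k=\frac{2k^k}{\kappa^kk!},\quad
a_j=\kappa QK_j\tau_j .                               \label{const}
\end{equation}
The $q_k$ with $k\ge1$ sum to one. This is the case $u=1/3$ of the
Lagrange series $\sum_{k\ge1}k^k(ue^{-u})^k/k!=u/(1-u)$. (The same
constant occurs in Aizenberg's estimate of a Bohr radius \cite{aiz}.)
The sources are generated in three steps.

First, independently in each cell, draw $k_j$ with probabilities $q_k$,
and then draw $k_j$ independent uniform marks. This gives a pattern.

Second, draw the $\omega_j$ of condition (P) for this pattern.

Third, independently in each cell, draw phases $\eta_1,\dots,\eta_k$,
where $k=k_j$, with density
\begin{equation}
1+\operatorname{Re}(\omega_j\bar\eta_1\cdots\bar\eta_k)  \label{dens}
\end{equation}
relative to the uniform law on the torus. At the $i$-th mark of the cell
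place a kick $c_i=a_j\eta_i/k$. The strength in the cell is then exactly
$a_j$.

Under (\ref{dens}) a monomial $\prod\eta_i^{n_i}$ with $n_i\ge0$ has
mean $1$ if all $n_i=0$, mean $\omega_j/2$ if all $n_i=1$, and mean zero
otherwise. The conjugate term which makes the density real is invisible
to these monomials. This device is familiar from positive
representations of complex weights \cite{sal,wein}.

Now let $\Phi$ be either $e^{\alpha(f)}$ or the solution $\rho_d(t)$ of
(\ref{se}). It is an entire function of the kicks in finitely many
cells, and it is bounded on the kicks just constructed. Denote by
$\Phi_A$ its mixed first derivative with respect to the kicks at the
marks of $A$, taken when all kicks are zero. This derivative does not
depend on the other marks. Averaging over the third step, and then over
the second, gives
\[
\sum_S m(A_S)\,\Phi_{A_S}\prod_{j\in S}
\frac12\Big(\frac{a_j}{k_jK_j}\Big)^{k_j}.
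\]
In the average over the first step, a cell $j\notin S$ contributes a
factor one. A cell $j\in S$ with $k$ marks contributes the integral over
these marks with the coefficient
\[
\frac{q_k}{(Q\tau_j)^k}\cdot\frac12\Big(\frac{a_j}{kK_j}\Big)^k
=\frac1{k!}.
\]
The multinomial formula assembles the cells into
\begin{equation}
\av{\Phi}=\sum_{k\ge0}\frac1{k!}\int m(A)\,\Phi_A\,dp_1\cdots dp_k ,
\label{main}
\end{equation}
where $A=\{p_1,\dots,p_k\}$. The series converges absolutely, since
$m(A)\Phi_A$ grows at most exponentially in $k$.

For $\Phi=e^{\alpha(f)}$ we have $\Phi_A=\prod f(p_i)$, and (\ref{main})
is (\ref{cf}). For $\Phi=\rho_d(t)$ we have
\[
\Phi_A=U(t,t_k)\Lambda^d_{\nu_k}\cdots\Lambda^d_{\nu_1}U(t_1,0)\rho_{d0}
\]
if $0<t_1<\dots<t_k<t$, and $\Phi_A=0$ if some mark lies outside this
time interval. Then (\ref{main}) is the Dyson series of $\Tr_b\rho(t)$.
We have obtained the first result.

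\smallskip
\emph{Result 1. Under condition (P), and in particular under (Z), the
sources have a realization whose strength in cell $j$ is surely
$\kappa QK_j\tau_j$. Its law depends only on the thermostat, and for
every DS}
\begin{equation}
\av{\rho_d(t)}=\Tr_b\rho(t).                          \label{exact}
\end{equation}

Some choice of cells works for every thermostat. On an interval $[0,T]$,
take a single cell and $K_1=\gamma$. Then (P) holds with the nonrandom
$\omega_1=m(A_1)\gamma^{-k_1}$. On the half-line, take
$\tau_j=2^j\tau$ with any $\tau>0$, and $K_j=4j^2\gamma$. Then
\[
|P(z)-1|\le\prod_j\Big(1+\frac1{4j^2}\Big)-1\le e^{\pi^2/24}-1<1
\]
in the polydisc, so (Z) holds.

\smallskip
\emph{Result 2. Every thermostat with bounded coupling has a realization
on $[0,T]$ of strength $3e^{1/3}Q\gamma T$. It also has a realization on
the whole half-line whose strength up to time $t$ is surely
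$O(t\ln^2t)$. Both satisfy (\ref{exact}).}

\subsection{Stationary sources}\label{s:stat}

Suppose now that $e^{tL_b}\rho_{b0}=\rho_{b0}$ and that (P) holds with
$\tau_j=\tau$ and $K_j=K$. The moments (\ref{m}) are invariant under
time shifts, so they are defined on the whole time axis.

Consider the sequence $(A_j,\omega_j)$, with times measured from the
start of each cell. Extend it to $j\le0$ by independent random sets
$A_j$ of the same law and by $\omega_j=0$. Average its law over shifts
by $1,\dots,n$ cells. In all these averages the pattern has the same
product law, and the $\omega_j$ lie in a compact set. Hence the averages
are tight, and any limit point is shift invariant.

For a bounded continuous function $g$ of the pattern, consider the
identity
\[
\Big\langle g\prod_{j\in S}\omega_j\Big\rangle
=\av{g\,m(A_S)K^{-|A_S|}}.
\]
It holds for all but finitely many of the shifts. Its right-hand side
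does not depend on $n$, and its left-hand side is weakly continuous in
the law. So it holds in the limit, which means that (\ref{P}) holds for
almost every pattern. Apply the third step to the limit law, and
displace the grid of cells by a uniform random time in $[0,\tau)$. The
derivation of (\ref{main}) is unchanged for each displacement.

\smallskip
\emph{Result 3. If the thermostat is stationary and (P) holds with equal
cells and a common $K$, there is a strictly stationary realization on
the whole time axis. It satisfies (\ref{exact}), and its strength in any
interval of length $\tau$ is surely at most $2\kappa QK\tau$.}

\section{Bilinear Hamiltonian interactions}\label{s:ham}

Let $\hbar=1$ and $H_{int}=\sum_\mu D_\mu B_\mu$, with bounded Hermitian
operators. It is convenient to use two sources $\alpha_{\mu\pm}$ for
each term, with
\begin{align*}
\Lambda^b_{\mu+}\sigma&=B_\mu\sigma, &
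\Lambda^d_{\mu+}\rho&=-iD_\mu\rho,\\
\Lambda^b_{\mu-}\sigma&=\sigma B_\mu, &
\Lambda^d_{\mu-}\rho&=i\rho D_\mu .
\end{align*}
The force and the ghost source of \cite{kuz} are
$x=(\alpha_++\alpha_-)/2$ and $y=i(\alpha_--\alpha_+)$. Result 2 applies
to any such thermostat. This includes spin systems. After a
Jordan--Wigner factorization it also includes particle exchange with
Fermi reservoirs, for which \cite{hc} uses Grassmann noise.

\subsection{The defect of normalized white noise}

In the normalized scheme \cite{shao,hc} the thermostat obeys
\[
d\sigma=L_b\sigma\,dt+(B-\mathcal B)\sigma\,dZ_+
+\sigma(B-\mathcal B)\,dZ_- ,
\]
where $\mathcal B=\Tr B\sigma$, and $Z_\pm$ are independent circular
complex Brownian motions. The sources are $\mathcal B(t)$ plus white
noises of zero mean.

Take one spin with $L_b=0$, $B=\operatorname{diag}(1,-1)$ and
$\rho_{b0}\propto e^{hB}$, $h>0$. The correct mean of the sources is
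$\tanh h$ at all times. Put $Z=Z_++Z_-$. Since $(dZ)^2=0$, the solution
is $\sigma\propto e^{(h+Z)B}$, and $\mathcal B=\tanh(h+Z)$. This
function has poles of unit residue at $w_l=-h+i\pi(l+\frac12)$,
$l\in\mathbb Z$. It is integrable, and its mean over the circle $|Z|=r$
is $\tanh h+\sum_{|w_l|<r}1/w_l$. The probability that $|Z|>r$ is
$e^{-r^2/v}$, where $v=\av{|Z|^2}\propto t$. Therefore
\begin{equation}
\av{\mathcal B(t)}=\tanh h-\sum_l\frac{h}{|w_l|^2}\,e^{-|w_l|^2/v}.
\label{bias}
\end{equation}
This is wrong at every $t>0$, and it tends to zero as $t\to\infty$.

Such errors are known as boundary terms in phase-space methods
\cite{ggd}. The construction of Sec.~\ref{s:lem} keeps the idea of a
mean field, whose role is played by $\beta_j$. It avoids the error
because the bounded drive $\zeta_j$ cannot reach a zero of the trace.

\subsection{The least possible strength}\label{s:opt}

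Consider $n\ge2$ cells of a fixed length $\tau$. We ask how large the
strength per cell has to be when nothing is known about the thermostat
except $\gamma$.

For the upper bound we use the theorem on the Bohr radius of the
polydisc \cite{bohr}. It gives an absolute constant $c_0>0$ such that
$r=c_0\sqrt{\ln n/n}$ is less than one and has the following property.
For every polynomial $F$ in $n$ variables, the sum of the moduli of its
terms at $(r,\dots,r)$ is at most $\max_{|z_j|\le1}|F|$.

For a given pattern, consider the functional
\[
\sum_SF_S\prod_{j\in S}z_j\ \longmapsto\
\sum_SF_S\,r^{|S|}\,m(A_S)\gamma^{-|A_S|}.
\]
It has norm one and takes the value one on the constant $1$. By the
Hahn--Banach and Riesz theorems it is the expectation over some random
point of the torus. Multiplying the $j$-th coordinate of this point by
$r^{k_j-1}$, we obtain (P) with $K=\gamma/r$. So the strength
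$\kappa Q\gamma\tau/r$ per cell is always sufficient.

For the lower bound we build a thermostat from random signs. The idea
goes back to Varopoulos' counterexamples to the von Neumann inequality
\cite{var,gms}. Let $N\ge2$, and let $\epsilon_{xy}=\epsilon_{yx}=\pm1$
for $x,y\in\mathbb Z_N$. Define $N\times N$ matrices $W_s$,
$s\in\mathbb Z_N$, by $(W_s)_{xy}=\epsilon_{xy}\delta_{x+y,s}$. They are
real, symmetric and orthogonal, and $\Tr W_sW_{s'}=N\delta_{ss'}$. The
signs can be chosen so that
\begin{equation}
\Big\|\sum_sz_sW_s\Big\|\le16\sqrt N\max_s|z_s|       \label{signs}
\end{equation}
for all complex $z_s$.

To see this, take independent random signs for $x\le y$. Fix $z_s=\pm1$
and a real unit vector $u$, and put $M=\sum z_sW_s$. The form $u^TMu$ is
a sum of independent signs whose squared coefficients add up to at most
$2$. By Hoeffding's inequality its modulus exceeds $4\sqrt N$ with
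probability at most $2e^{-4N}$. The unit sphere has a $1/4$-net of at
most $9^N$ points, and $\|M\|$ is at most twice the maximum of $|u^TMu|$
on it. Since $2\cdot18^Ne^{-4N}<1$, some choice of $\epsilon$ gives
$\|M\|\le8\sqrt N$ for all $z_s=\pm1$. Convexity and separation of real
and imaginary parts give (\ref{signs}).

The thermostat has the Hilbert space $\mathbb C^N\otimes\mathbb C^N$.
The first factor is a clock, with basis $|s\rangle$ and Fourier basis
$|\hat x\rangle$. Put
\[
H_b=\sum_{x=0}^{N-1}\frac{2\pi x}{N\tau}
|\hat x\rangle\langle\hat x|\otimes1,\quad
B=\gamma\sum_s|s\rangle\langle s|\otimes W_s ,
\]
and let $\rho_{b0}$ be the Gibbs state at a temperature $\Theta>0$. Then
$\|B\|=\gamma$ and $\rho_{b0}\ge\theta N^{-2}$, where
$\theta=e^{-2\pi/(\Theta\tau)}$. In time $\tau$ the clock advances by
one step, so the Heisenberg operator $B(t)$ has period $N\tau$.

Let $\tilde B_j$ be the integral of $B(t)$ over cell $j$. Inequality
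(\ref{signs}) applies to each clock block of
$\sum_{j=1}^Nz_jB((j-1)\tau)$. Integration over a cell is an integral of
unitary conjugations. Hence
\begin{equation}
\Big\|\sum_{j=1}^Nz_j\tilde B_j\Big\|\le16\gamma\tau\sqrt N\max_j|z_j| .
\label{up}
\end{equation}
Each block $\langle\hat x|B|\hat y\rangle$ has Hilbert--Schmidt norm
$\gamma$, by the orthogonality of the $W_s$. Integration over a cell
multiplies this norm by $\tau|\sin u/u|$, with $u=\pi(x-y)/N$. At least
half of the pairs $x,y$ have $|u|\le\pi/2$. Consequently
\begin{equation}
\Tr\tilde B_j^2\ge\frac2{\pi^2}N^2\gamma^2\tau^2
\ge\frac15N^2\gamma^2\tau^2 .                         \label{low}
\end{equation}

Take any realization, of any form. Let $z_j$ be the integral of
$\alpha_+$ over cell $j$. For even $k$ put $z_*=\max_{j\le kN}|z_j|$ and
\[
F=\Tr(M_k\cdots M_1),\qquad
M_l=\sum_{j=1}^Nz_{(l-1)N+j}\tilde B_j^T ,
\]
where $T$ denotes transposition. By (\ref{up}),
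\begin{equation}
|F|\le N^2(16\gamma\tau\sqrt N)^kz_*^k .              \label{Fup}
\end{equation}
The $M_l$ belong to successive periods. So (\ref{mom}) gives
\begin{equation}
\av F=\Tr\big[X^k(1\otimes\rho_{b0})\big],\quad
X=\sum_{j=1}^N\tilde B_j^T\otimes\tilde B_j .         \label{FX}
\end{equation}
The operator $X$ is Hermitian. Its mean in the standard maximally
entangled vector is $N^{-2}\sum_j\Tr\tilde B_j^2$, which is at least
$N\gamma^2\tau^2/5$ by (\ref{low}). As $k$ is even, $X^k\ge0$, and
\begin{equation}
\av F\ge\theta N^{-2}(N\gamma^2\tau^2/5)^k .          \label{Flow}
\end{equation}
Comparison with (\ref{Fup}) yields
\begin{equation}
\av{z_*^k}\ge\theta N^{-4}\big(\gamma\tau\sqrt N/80\big)^k .
\label{zlow}
\end{equation}
For large $n$ choose $k=2\lceil\ln n\rceil$ and $N=\lfloor n/k\rfloor$.
Then $N^{-4/k}\ge e^{-2}$ and $\theta^{1/k}\to1$. Thus $z_*$ cannot be
surely smaller than an absolute constant times
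$\gamma\tau\sqrt{n/\ln n}$.

These examples can be joined into one. Take their direct sum over
$N_i=2^{6^i}$, $i\ge1$. Add constants to the Hamiltonians so that the
Gibbs state gives the $i$-th summand a weight $c/N_i$. Use the
polynomial $F$ of the $i$-th summand, with $N=N_i$ and $k=14$.

The earlier summands have periods dividing $N\tau$. Their contributions
to $\av F$ therefore have the form (\ref{FX}), with another Hermitian
$X$, and are nonnegative. The later summands have total weight at most
$2cN^{-6}$, and in each of them $|\av F|\le N^2(N\gamma^2\tau^2)^k$.
Together with (\ref{Flow}) this gives
\[
\av F\ge c\,(N\gamma^2\tau^2)^k\big(\theta5^{-k}N^{-3}-2N^{-4}\big).
\]
By (\ref{Fup}), $\av{z_*^{14}}\ge\text{const}\cdot N^2$ for large $i$.
But $\av{z_*^{14}}\le14N\sup_j\av{|z_j|^{14}}$, so the supremum is
infinite.

\smallskip
\emph{Result 4. Fix $Q\ge2$ and a positive temperature. Over $n$ cells,
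the least sure bound on the strength per cell that can be met for all
thermostats is of order $\gamma\tau\sqrt{n/\ln n}$ as $n\to\infty$. The
lower bound is attained by finite-dimensional Gibbs thermostats.
Moreover, there is a Gibbs thermostat with bounded coupling which has no
stationary realization.}
\smallskip

So Result 3 cannot hold without a hypothesis on the thermostat. The next
two sections verify condition (P) for two classes.

\section{Non-Hamiltonian relaxing thermostats}\label{s:rel}

\subsection{Recursive construction}

Let $\mathcal T=e^{\tau L_b}$ and suppose that
\begin{equation}
\|\mathcal T\sigma\|\le\tfrac12\|\sigma\|\quad\text{whenever}\quad
\Tr_b\sigma=0 .                                       \label{relax}
\end{equation}
Such a $\tau$ exists for every finite-dimensional Lindblad or Markov
generator which drives all states to a single one. No assumption is made
about $L_d$ or about the size of $\lambda$.

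Take equal cells and $K=12\gamma$. Let $E_j$ be the propagator of the
thermostat across cell $j$ with the operators $\Lambda^b/K$ inserted at
the marks of $A_j$. Then $\|E_j\|\le1/12$, and the polynomial (\ref{Z})
is
\[
P(z)=\Tr_b(\mathcal T+z_nE_n)\cdots(\mathcal T+z_1E_1)\rho_{b0}.
\]
For $|z_j|\le1$ define $\sigma_0=\rho_{b0}$ and
\begin{equation}
\beta_j=\Tr_bE_j\sigma_{j-1},\qquad
\sigma_j=\frac{(\mathcal T+z_jE_j)\sigma_{j-1}}{1+z_j\beta_j}.
\label{rec}
\end{equation}
The difference $\delta_j=\sigma_j-\mathcal T^j\rho_{b0}$ is traceless,
and $\delta_0=0$. Suppose that $\|\delta_{j-1}\|\le1$. Then
$\|\sigma_{j-1}\|\le2$, and $v=z_jE_j\sigma_{j-1}$ has norm at most
$1/6$. Hence
\[
\|\delta_j\|=\frac{\|\mathcal T\delta_{j-1}+v-(\Tr_bv)\mathcal T^j
\rho_{b0}\|}{|1+\Tr_bv|}\le\frac{\frac12+\frac13}{\frac56}=1 .
\]
By induction $|\beta_j|\le1/6$ for all $j$, and
$P=\prod_j(1+z_j\beta_j)\ne0$. So (Z) holds, and the strength per cell
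is $a=12\kappa Q\gamma\tau$.

With $z_j=\zeta_j$, Eqs.~(\ref{rec}), (\ref{omega}) and (\ref{dens})
generate the sources cell by cell. Only the current $\sigma_j$ has to be
stored.

\subsection{Growth of the variance}

Let $U(t,s)$ be unitary in a Hilbert norm on the states of DS, such as
the Hilbert--Schmidt norm, and measure $\lambda$ in this norm. Suppose
that the sources have zero mean, $m(\{p\})=0$, and that
$\varepsilon=\lambda a\le1$. We estimate the second moment of
$\rho_j=\rho_d(j\tau)$ for the sources just described.

In the interaction picture $\rho_j=R_j\rho_{j-1}$. Let $V_j$ be the part
of $R_j$ which is linear in the kicks. Then
\[
\|V_j\|\le\varepsilon,\quad\|R_j-1\|\le2\varepsilon,\quad
\|R_j-1-V_j\|\le\varepsilon^2 ,
\]
and therefore
\begin{equation}
\|\rho_j\|^2\le(1+6\varepsilon^2)\|\rho_{j-1}\|^2
+2\operatorname{Re}(\rho_{j-1},V_j\rho_{j-1}).        \label{step}
\end{equation}

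Let $V_{j|i}$, for $i<j$, be the mean of $V_j$ given all random choices
in the first $i$ cells. A single phase $\eta$ has mean zero in a cell
with $k_j\ge2$. In a cell with $k_j=1$ its mean, given the mark and the
earlier cells, is $\beta_j/2$. By (\ref{rec}) the mean of $\sigma_l$
over $\zeta_l$ is $\mathcal T\sigma_{l-1}$. So the conditional mean of
$\sigma_{j-1}$ is
$\mathcal T^{j-1}\rho_{b0}+\mathcal T^{j-1-i}\delta_i$. The first term
does not contribute to $\beta_j$, because $m(\{p\})=0$. Thus
\[
V_{j|0}=0,\qquad\|V_{j|i}\|\le\frac{\varepsilon}{24}\,2^{-(j-1-i)} .
\]
By telescoping, the mean of $(\rho_{j-1},V_j\rho_{j-1})$ equals
\[
\sum_{i=1}^{j-1}\av{(\rho_i,V_{j|i}\rho_i)
-(\rho_{i-1},V_{j|i}\rho_{i-1})}.
\]
The expression in brackets is at most
$8\varepsilon\|V_{j|i}\|\,\|\rho_{i-1}\|^2$ in modulus. The sum is
therefore at most $\frac23\varepsilon^2u_{j-1}$ in modulus, where
$u_j=\max_{i\le j}\av{\|\rho_i\|^2}$. Now (\ref{step}) gives
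$u_j\le(1+8\varepsilon^2)u_{j-1}$, and
\begin{equation}
\av{\|\rho_d(n\tau)\|^2}\le e^{8\lambda^2a^2n}\|\rho_{d0}\|^2 .
\label{var}
\end{equation}

\emph{Result 5. A thermostat obeying (\ref{relax}) has an explicit
realization of strength $12\kappa Q\gamma\tau<51Q\gamma\tau$ per cell,
exact at all times and all couplings. If the thermostat is stationary,
it also has a stationary realization with the bound of Result 3. Under
the assumptions of this subsection the explicit realization obeys
(\ref{var}).}
\smallskip

The growth rate in (\ref{var}) is of the golden-rule order
$\lambda^2\gamma^2\tau$. Hence the number of samples needed to reach the
kinetic time scale stays bounded as $\lambda\to0$, although the sources
are not adjusted to $\lambda$.

\section{Brownian particle in a Fermi gas}\label{s:fermi}

\subsection{The model}

Let a particle, possibly with spin, move among finitely many sites in an
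infinite ideal Fermi gas. The gas has one-particle Hamiltonian $h$. Its
state is gauge invariant and quasi-free, with a one-particle density
$\hat n$ that commutes with $h$, $0\le\hat n\le1$. Any temperature,
including zero, is allowed. The interaction is
\begin{equation}
H_{int}=\sum_{\mu=1}^{Q/2}D_\mu\,c^\dagger(\varphi_\mu)c(\varphi_\mu),
\end{equation}
where the $\varphi_\mu$ are unit vectors in the domain of $h$. Potential
scattering and spin exchange both have this form. The thermostat is
Hamiltonian and non-Gaussian, and it does not obey (\ref{relax}).

Fix $\tau$, and let $\psi_1,\dots,\psi_Q$ be the vectors $\varphi_\mu$
and $i\tau h\varphi_\mu$. We assume only that free wave packets
disperse:
\begin{equation}
\Gamma=\max_e\sum_{e'}\int_{-\infty}^{\infty}
|(\psi_e,e^{ihs}\psi_{e'})|\,\frac{ds}\tau<\infty .    \label{disp}
\end{equation}
This holds for nearest-neighbor hopping on a cubic lattice of dimension
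at least three, with finitely supported $\varphi_\mu$. In that case the
matrix elements are finite sums of products of Bessel functions and are
$O(|s|^{-3/2})$. No decay of the correlations involving $\hat n$ is
required.

\subsection{Determinant formulation}

A mark is now $p=(t,\mu,\pm)$. Put $\varphi_p=e^{iht}\varphi_\mu$. Order
the marks along the closed time contour: first those with sign $-$, by
increasing time, and then those with sign $+$, by decreasing time.
Denote this order by $\prec$. Then $m(A)$ is the mean of the ordered
product of the operators $c^\dagger(\varphi_p)c(\varphi_p)$. By Wick's
theorem,
\begin{gather}
m(A)=\det\,[G(p',p)]_{p',p\in A},                     \label{wick}\\
G(p',p)=(\varphi_{p'},\hat n\varphi_p)
-1_{p'\prec p}\,(\varphi_{p'},\varphi_p).\notag
\end{gather}
Write $G=G_0+G_1$, where $G_0$ is the second term restricted to pairs of
marks in the same cell.

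The matrix $G_0$ is block diagonal. By Wick's theorem at $\hat n=0$,
each minor of one of its blocks is, up to sign, the vacuum mean of a
product of operators $c$ and $c^\dagger$ of norm one. So each such minor
has modulus at most one (compare \cite{ps}).

The matrix $G_1$ comes from a bounded operator. For $t$ in a cell
$[t_0,t_0+\tau]$, integration by parts gives
\begin{equation}
e^{iht}\varphi=\int_{t_0}^{t_0+\tau}e^{ihs}
\big[\varphi+\chi_t(s)\,i\tau h\varphi\big]\frac{ds}\tau ,
\label{sob}
\end{equation}
where $\chi_t(s)=(s-t_0)/\tau-1_{s>t}$ has modulus at most one. Let
$\mathcal K$ be the space of functions $u(s,e,\pm)$, square integrable
with respect to $ds/\tau$, and put
\[
\mathcal Wu=\sum_{e,\pm}\int u(s,e,\pm)\,e^{ihs}\psi_e\,\frac{ds}\tau .
\]
By (\ref{sob}), $\varphi_p=\mathcal Wu_p$, where $\|u_p\|^2\le2$ and
$u_p$ is supported in the cell of $p$ and carries the sign of $p$.

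By (\ref{disp}) the kernel of $\mathcal W^\dagger\mathcal W$ has
absolute row and column integrals at most $2\Gamma$. By Schur's test its
norm is at most $2\Gamma$. The same bound holds when the kernel is
multiplied by an indicator function. For marks in different cells, the
relation $p'\prec p$ depends only on their cells and signs. Hence
\begin{equation}
G_1(p',p)=(u_{p'},\mathcal Gu_p),\qquad\|\mathcal G\|\le4\Gamma ,
\label{G1}
\end{equation}
where $\mathcal G$ is $\mathcal W^\dagger\hat n\mathcal W$ minus such a
truncation of $\mathcal W^\dagger\mathcal W$.

\subsection{Construction of the sources}

Fix a pattern and list its marks cell by cell. Expand
$\det(G_0+G_1)$ on $A_S$ into products of a minor of $G_1$ and the
complementary minor of $G_0$. Since $G_0$ is block diagonal, a term can
be nonzero only if the rows $R_j\subset A_j$ and the columns
$C_j\subset A_j$ given to $G_1$ have the same number $l_j$ in every
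cell.

The sign of a term is $-1$ to the sum of the positions of these rows and
columns. The offset of cell $j$ enters this sum $2l_j$ times. So the
sign is a product of factors, one for each cell, which do not depend on
$S$.

There are $\binom{2k_j}{k_j}\le4^{k_j}$ pairs $(R_j,C_j)$ of equal size.
Choose one uniformly, independently in each cell. Let $g_j$ be the
product of the number of pairs, the sign factor of the cell and the
complementary minor of $G_0$ in the cell. Then $|g_j|\le4^{k_j}$, and
\begin{equation}
m(A_S)=\Big\langle\det G_1[R_S,C_S]\prod_{j\in S}g_j\Big\rangle ,
\label{exp}
\end{equation}
where $R_S$ and $C_S$ are the unions over $j\in S$.

Now fix all the pairs $(R_j,C_j)$. Choose $l_j$ orthonormal vectors
$v_{ji}\in\mathcal K$, supported in cell $j$, whose span contains the
$u_p$ with $p\in R_j$. Choose vectors $v'_{ji}$ in the same way for
$C_j$. Let $d_j$ and $d'_j$ be the determinants of the coordinates of
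the $u_p$ in these two systems. Hadamard's inequality gives
$|d_jd'_j|\le2^{l_j}$.

Different cells give orthogonal vectors. So by (\ref{G1}) the matrix
$\hat G$ with entries $(v_{ji},\mathcal Gv'_{j'i'})$ has norm at most
$4\Gamma$. Moreover,
\begin{equation}
\det G_1[R_S,C_S]=\det\hat G_S\prod_{j\in S}\bar d_jd'_j ,
\label{fac}
\end{equation}
where $\hat G_S$ is the principal submatrix formed by all indices $ji$
with $j\in S$.

For every finite truncation of $\hat G$, the polynomial
\[
\det\big[1+\operatorname{diag}(z)\,\hat G/(5\Gamma)\big]
\]
has no zeros in the closed unit polydisc, because the second term has
norm at most $4/5$. Its coefficients are the principal minors of
$\hat G/(5\Gamma)$. By (\ref{lem}) they are the moments of some random
phases $\omega'_{ji}$. Put
\begin{gather*}
K=4\max(1,10\Gamma),\\
\omega_j=K^{-k_j}g_j\,\bar d_jd'_j\,(5\Gamma)^{l_j}
\prod_{i=1}^{l_j}\omega'_{ji}.
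\end{gather*}
Then $|\omega_j|\le(4/K)^{k_j}(10\Gamma)^{l_j}\le1$. Average first over
the phases, using (\ref{fac}), and then over the pairs, using
(\ref{exp}). This gives (\ref{P}), so Results 1 and 3 apply.

\smallskip
\emph{Result 6. Under (\ref{disp}) the Fermi gas is exactly equivalent
to strictly stationary complex sources. Their strength in any interval
of length $\tau$ is surely at most $8\kappa Q\tau\max(1,10\Gamma)$. This
bound does not depend on the temperature, on the density, or on the
operators $D_\mu$.}

\section{Discussion and resume}

For bounded couplings, the average in the representation of \cite{kuz}
can thus be taken over a true probability law, with no weight. The
moments of the ghost source vanish because its phase is random, while
its correlations with the force carry the dissipation. If the free
evolution of DS is a contraction, every sample obeys
$\|\rho_d(t)\|\le e^{\lambda\sum a_j}\|\rho_{d0}\|$, the sum being over
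the cells which meet $[0,t]$. Rare large excursions, such as those
behind (\ref{bias}), are excluded.

Stationarity is a more restrictive demand than existence. It can be met
when the response of the thermostat to small complex perturbations has
no zeros, uniformly in time. It can be met for the ideal Fermi gas even
at zero temperature. By Result 4, equilibrium alone does not guarantee
it.

The results have limits. The constants are not optimized, and the
stationary laws are obtained by a compactness argument which does not
show that they are mixing. At strong coupling the variance of $\rho_d$
may still grow exponentially with time. The classical Brownian particle
of \cite{kuz} has unbounded couplings and is not covered. Nothing is
claimed here about the fluctuations of its diffusivity.

A natural next question is whether (Z) or (P) holds, uniformly in time,
for a local observable of an infinite interacting spin system. By
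Result 3, a positive answer would give an exact stationary Langevin
description of any small system coupled to that observable.

\end{document}
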